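\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\SH}{\mathcal{SH}}
\newcommand{\one}{\mathbf 1}
\newcommand{\bG}{\mathbf G}
\newcommand{\bN}{\mathbf N}
\newcommand{\bW}{\mathbf W}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\A}{\mathbb A}
\newcommand{\F}{\mathbb F}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\cY}{\mathcal Y}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\Th}{\mathrm{Th}}
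\newcommand{\MSp}{\mathrm{MSp}}
\newcommand{\KGL}{\mathrm{KGL}}
\newcommand{\GW}{\mathrm{GW}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\spc}{\mathrm{sp}}
\newcommand{\tr}{\mathit{tr}}
\newcommand{\ra}{\rightarrow}
\newcommand{\loc}[1]{\langle #1\rangle}

\begin{document}

\title{An integral motivic transfer for the normalizer of a maximal torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the scheme of maximal tori of any reductive group over any scheme has a section in the motivic stable homotopy category, with no prime inverted. Hence $BG$ is a stable retract of the classifying space of the normalizer of a maximal torus, even over $\Z$ and for groups that are not special. In characteristic $p$ the two classifying spaces are $p$-locally stably equivalent.
\end{abstract}
\maketitle

\centerline{\bf Table of contents}
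\vskip .2cm
1. Introduction
\vskip .1cm
2. The transfer and its basic properties
\vskip .1cm
3. The variety of maximal tori at the characteristic
\vskip .1cm
4. Euler classes and their compatibility with specialization
\vskip .1cm
5. Transfer and stable splittings over the integers
\vskip .1cm
6. Appendix: a compactification away from the wild primes

\section{\bf Introduction}

This paper strengthens the splitting theorem of Carlsson and Joshua \cite[Theorem 5.2 and Corollary 5.3]{CJ}. Let $G$ be a split linear algebraic group over a perfect field, and let $N$ be the normalizer of a split maximal torus. They prove that restriction from $BG$ to $BN$ is split injective in generalized motivic cohomology, once the characteristic is inverted. If $G$ is not special, they take the field to be infinite, and they modify the cohomology theory by an \'etale push-forward \cite[Definition 2.2]{CJ}. We remove these restrictions and work in the following setting.

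\vskip .2cm
{\it Assumptions on the base and the coefficients.}
\begin{enumerate}
\item The base is an arbitrary scheme, for example $\mathrm{Spec}\,\Z$, a finite field or an imperfect field.
\item No prime is inverted, and the cohomology theory is the one represented by an arbitrary motivic spectrum.
\end{enumerate}

{\it Assumptions on the groups.}
\begin{enumerate}
\item Over a general base the group is reductive. It need not be split or special, and torsors need only be \'etale locally trivial.
\item Over a perfect field, every linear algebraic group is allowed.
\end{enumerate}

\vskip .1cm
{\it Earlier work.} For Chow rings over $\mathbb C$, the injectivity is due to Totaro, following Gottlieb: see \cite{Ve}. Levine \cite{Le} constructed a motivic transfer for Nisnevich locally trivial bundles. Joshua and Pelaez \cite{JP} and Ananyevskiy \cite{An} proved that the Euler characteristic of $G/N$ is a unit, with $p$ inverted in characteristic $p$. The closest result to ours, besides \cite{CJ}, is Ananyevskiy's splitting principle for Nisnevich locally trivial torsors over a field. In characteristic $p$ it assumes that $G/N$ is dualizable or that the cohomology has no $p$-torsion. We prove this dualizability along the way. Over $\Z$, however, $G/N$ is not dualizable in general (Remark \ref{not.dual}), so the transfer cannot be obtained from duality there.

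\vskip .1cm
{\it The method.} We first show that in characteristic $p$ the variety $G/N$ is $p$-locally stably contractible. We then construct a compactly supported Euler class over $\Z[1/p]$ and show that it extends across $p$. Resolution of singularities in positive characteristic is not used.

Several classical ideas enter. Section 3 uses the localization theorem of Smith theory, applied to infinitesimal subgroups, and the moving of cycles by a solvable group as in \cite{FMSS}. Logarithmic Euler classes go back, in this context, to Totaro's argument. Section 4 localizes them in the manner of Kiem and Li \cite{KL}, and is modelled on the evaluation of the transfer by Brumfiel and Madsen \cite{BM}. The appendix combines Kirwan's blow-ups \cite{Ki} with the destackification theorem of Bergh and Rydh \cite{BR}.

\section{\bf The transfer and its basic properties}

For a reductive group scheme $G$ over $S$, let $\Tor(G)\ra S$ be the smooth affine scheme of maximal tori. It is $G/N$ if $G$ has a maximal torus with normalizer $N$.

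\begin{theorem}\label{main}
Let $S$ be a scheme and $G$ a reductive group scheme over $S$. Then the map $\Sigma^\infty_{\mathbf T}\Tor(G)_+\ra \one_S$ in $\SH(S)$ has a section
\[\tr_G:\one_S\ra \Sigma^\infty_{\mathbf T}\Tor(G)_+ .\]
These sections can be chosen compatibly with base change and with isomorphisms of groups. They also exist when $S$ is a quotient stack.
\end{theorem}

\begin{theorem}\label{charp}
If $S$ is an $\F_p$-scheme, then $\Sigma^\infty_{\mathbf T}\Tor(G)_+\ra\one_S$ is a $p$-local equivalence. Moreover, $\Sigma^\infty_{\mathbf T}\Tor(G)_+$ is dualizable in $\SH(S)$, without inverting $p$.
\end{theorem}

\begin{corollary}\label{splitting}
Let $G$ be one of the following, and let $N$ be the normalizer of a maximal torus:
\begin{enumerate}[\rm(a)]
\item a reductive group over $S=\mathrm{Spec}\,\Z$;
\item a smooth affine group over $S=\mathrm{Spec}\,k$, where the field $k$ is perfect or $G^0$ is reductive.
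\end{enumerate}
Then the following hold.
\begin{enumerate}[\rm(i)]
\item The map $\Sigma^\infty_{\mathbf T}BN_+\ra\Sigma^\infty_{\mathbf T}BG_+$ of geometric classifying spaces has a section in $\SH(S)$.
\item For every $G$-torsor $\mathcal P$ over an $S$-scheme $B$, pull-back along $\pi:\mathcal P/N\ra B$ has a natural retraction $\tr^*$ in the cohomology represented by any motivic spectrum. For a ring spectrum, $\tr^*(\pi^*\alpha\cdot\beta)=\alpha\cdot\tr^*\beta$.
\item If $k$ has characteristic $p$, the map in {\rm(i)} is a $p$-local equivalence. For example, $\mathrm{CH}^*(BG)_{(p)}\cong \mathrm{CH}^*(BN)_{(p)}$.
\end{enumerate}
\end{corollary}

We do not treat groups with non-reductive identity component over imperfect fields. Nor do we compare $\tr_G$ with the transfer defined by duality, where the latter exists. Theorem \ref{charp} is proved in Section 3, and the other two statements in Section 5.

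\subsection{Conventions}
For a quotient stack $\cY$, we write $\SH(\cY)$ for the Borel, or lisse-extended, category \cite{KR}. It is the limit of $\SH$ over the \v Cech nerve of a $\mathrm{GL}_n$-torsor over $\cY$ whose total space is a scheme. Base change, localization, homotopy invariance, relative purity and Atiyah duality hold for representable morphisms, since they hold termwise. The cohomology of the classifying stack $\cB G$ is that of the geometric classifying space. A map is an equivalence if it is one at every field-valued point \cite[Proposition B.3]{BH}.

We write $M(Z)=f_\#\one$ for a smooth $f:Z\ra\cY$. We put $H^i(\cY,E)=[\one,\Sigma^iE]$ and $E\{w\}=E\wedge\Gm^{\wedge w}$, and $\Sigma^\xi$ denotes the Thom twist by a virtual bundle $\xi$. A scheme with a group action is tacitly replaced by its quotient stack.

We use the following theorems of Morel over a field $F$ \cite{Mo1,Mo2}. First, $H^0(F,\one\{w\})=K^{MW}_w(F)$. This is $\GW(F)$ for $w=0$, and it is $F^\times$ if $w=1$ and $F$ is finite. Second, the homotopy $t$-structure is non-degenerate and compatible with smash products, and Thom spectra of rank $m$ bundles on smooth schemes lie in $\SH(F)_{\ge m}$. For $E\in\SH(F)_{\ge0}$ we have $H^i(F,E\{w\})=0$ when $i>0$.

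Put $\delta=1-\loc{-1}$. After inverting $2$ there is a splitting $E[1/2]=E^+\oplus E^-$, where $\delta$ acts as $0$ and as $2$ respectively. Over a finite field $\delta^2=0$, so $E^-=0$ in positive characteristic. Put $E_{\loc 2}=E_{(2)}$, and $E_{\loc p}=E^+_{(p)}$ for odd $p$. In positive characteristic $E_{\loc p}=E_{(p)}$.

The ring $\GW(F)_{(2)}$ is local, and $\GW(F)^+=\Z[1/2]$. So an endomorphism of $\one$ whose rank is everywhere prime to $p$ is invertible on $\one_{\loc p}$. Applying this to the transfer defined by Atiyah duality gives the next lemma.

\begin{lemma}\label{easy.transfer}
Let $q:\cY'\ra\cY$ be smooth and projective, with fibers of Euler characteristic prime to $p$. Then $M(\cY')_{\loc p}\ra\one_{\loc p}$ has a section. Hence $E_{\loc p}$ is a retract of $q_*q^*E_{\loc p}$ for every $E$. \qed
\end{lemma}

\subsection{The universal case}
The scheme $\Tor(G)$ depends only on the adjoint group of $G$, whose type is locally constant. So from now on $G$ is a split adjoint semisimple group over $\Z$, with split maximal torus $T$ of rank $r\ge1$. Put
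\[\bG=\mathrm{Aut}(G)=G\rtimes\mathrm{Out}(G),\qquad \bN=N_{\bG}(T),\qquad \bW=\bN/T,\qquad X=\bG/\bN=\Tor(G).\]
The centralizer of $T$ in $\bG$ is $T$. Forms of $G$ are classified by $\cS=\cB\bG$. It therefore suffices to study the fiber sequence
\[K\longrightarrow M=M(X)\overset{\varepsilon}\longrightarrow\one\qquad\text{in }\SH(\cS).\]
Every reductive group over a field has a maximal torus. So this sequence splits at each field-valued point, and $K$ is connective there.

For a subgroup $P\subset\bW$, let $H\subset\bN$ be its preimage and put $X_P=\bG/H$. This is a finite \'etale cover of $X$ of degree $[\bW:P]$. The following is proved in the appendix.

\begin{proposition}\label{compactification}
Over $\Z[1/|P|]$ there is a smooth projective $\bG$-scheme $Y$ with a relative simple normal crossings divisor $D=\sum D_i$, each $D_i$ smooth and $\bG$-stable, such that $Y-D=X_P$. In particular, $M(X_P)$ is dualizable over $\cS[1/|P|]$.
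\end{proposition}

\section{\bf The variety of maximal tori at the characteristic}

In this section everything is over $k=\F_p$. We prove that $K_{(p)}=0$ by induction on $\dim G$. Thus we may assume that $M(\Tor(G'))\ra\one$ is a $p$-local equivalence for all reductive $G'$ of smaller dimension over fields of characteristic $p$.

Fix a closed embedding $\bG\subset\Gamma=\Sp_{2n}$ and a split Borel subgroup $B\subset\Gamma$. We work with
\[E=K\wedge\MSp_{(p)}\in\SH(\cS).\]
The spectrum $\MSp$ is the colimit of the spectra $\Sigma_{\mathbf T}^{-2m}\Th(V_m\ra B\Sp_{2m})$, where $V_m$ is the standard representation. The successive cofibers are $\Sigma_{\mathbf T}^{-2m}\Th(V_m\oplus V_m)$ for $m\ge1$. Hence
\begin{equation}\label{msp}
\text{the fiber of }\one\ra\MSp\text{ lies in }\SH(k)_{\ge1}.
\end{equation}

Since $\bG$ is smooth, every representable map from a smooth $k$-stack to $\cS$ is smooth. So for a closed immersion $i$ of such stacks with normal bundle $\nu$, relative purity gives $i^!E\simeq\Sigma^{-\nu}i^*E$. The same holds for Thom twists of $E$.

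\begin{lemma}\label{moving}
Let $B'$ be $B$ or the trivial group. Let $Y$ be a smooth $B'$-variety with a map $[Y/B']\ra\cS$, and let $E'=\Sigma^\xi E\{w\}$ with $\xi$ equivariant of rank $0$. Then every class in $H^i(Y,E')$ is supported on a $B'$-stable closed subset of codimension $\ge i$.
\end{lemma}

\begin{proof}
For $Z\subset Y$ locally closed, put $h^i(Z)=H^i(Z,i_Z^!E')$. Choose a normal series $1=B_0\subset B_1\subset\dots\subset B'$ with $B_{j+1}=B_j\rtimes C_j$ and $C_j\cong\mathbb G_a$ or $\Gm$. We prove the following by induction on $j$.
\begin{quote}
If $Z$ is irreducible, $B_j$-stable and of codimension $<i$, then every $\alpha\in h^i(Z)$ vanishes on a non-empty $B_j$-stable open subset of $Z$.
\end{quote}
The lemma then follows from the localization sequence and noetherian induction. For $j=0$ the claim follows from purity, continuity and the connectivity of $E$ at the generic point of $Z$.

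Let $Z$ be $B_{j+1}$-stable and put $C=C_j$. By induction, $\alpha$ comes from $h^i(Z')$ for a proper closed $B_j$-stable subset $Z'\subset Z$. For each component $Z''$ of $Z'$ such that $CZ''$ is not dense in $Z$, remove the closure of $CZ''$ from $Z$. If $Z'$ is now empty, we are done. Otherwise the $B_{j+1}$-equivariant action map
\[a:C\times Z'=B_{j+1}\times^{B_j}Z'\ra Z\]
is generically finite. The largest open subset of $Z$ over which it is finite is $B_{j+1}$-stable, so we may assume that $a$ is finite.

The action and the projection $C\times Y\ra Y$ are smooth with trivial relative tangent bundle, and $E'$ is equivariant. Hence $a^!i_Z^!E'\simeq \mathrm{pr}^!i_{Z'}^!E'$. By proper push-forward, $h^i(Z')\ra h^i(Z)$ therefore factors through the Gysin map
\[h^i(Z')\ra H^i(C\times Z',\mathrm{pr}^!i_{Z'}^!E')\]
of the unit section. This map is zero, because $C$ is open in $\A^1$ and the Gysin map of a rational point of $\A^1$ is zero.
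\end{proof}

\begin{definition}
Let $\cY$ be a smooth stack of finite type over $k$, with a representable map to $\cS$. We call $\cY$ \emph{bounded} if there is an integer $c$ such that $H^i(\cY,\Sigma^\xi E\{w\})=0$ for all $i>c$, all $w$, and all virtual bundles $\xi$ of rank $0$.
\end{definition}

\begin{proposition}\label{bounded}
Every such stack $\cY$ is bounded.
\end{proposition}

\begin{proof}
We use three observations.
\begin{itemize}
\item Smooth schemes are bounded, by Lemma \ref{moving}.
\item A stack with a finite stratification by smooth bounded substacks is bounded, by purity.
\item If $q:\cY'\ra\cY$ has bounded source and $E$ is a retract of $q_*q^*E$, then $\cY$ is bounded.
\end{itemize}

{\it Step 1: reduction to stabilizers of multiplicative type.} The quaternionic projective bundle theorem (\cite[Theorem 8.3]{PW}, \cite[\S2.2]{DF}) says that, for a symplectic bundle $V$, the powers of the Borel class split $M(\mathrm{HP}(V))\wedge\MSp$ as a sum of the modules $\Sigma_{\mathbf T}^{2j}\MSp$. The term $j=0$ is given by the projection. So $E$ is a retract of $q_*q^*E$ when $q$ is a pull-back of $\cB\SL_2^n\ra\cB\Gamma$. We may thus assume that $\cY$ is representable over $\cB\SL_2^n$.

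If $p$ is odd, we pull back further along $\cB\Gm^n\ra\cB\SL_2^n$. This is allowed by Lemma \ref{easy.transfer}, since $\SL_2/\Gm$ is an affine bundle over $\mathbb P^1$. If $p=2$, let $\SL_2$ act by conjugation on the affine space $Z$ of $2\times2$ matrices of trace $1$, and pull back along the affine bundle $[Z^n/\SL_2^n]\ra\cB\SL_2^n$. These matrices have separable characteristic polynomial, so their stabilizers are tori. In both cases all stabilizers of $\cY$ are now of multiplicative type.

For such stacks we use induction on the largest order of the $p$-torsion subgroup of a stabilizer. By stratification, it suffices to find a non-empty bounded open substack. So we may assume that the inertia group $I$ of $\cY$ is a flat group of multiplicative type and of constant type. Put $A=I[p]$. This group is infinitesimal.

\vskip .1cm
{\it Step 2: the case $A=1$.} Here $\cY$ is a gerbe whose band is finite \'etale and commutative, of order prime to $p$. At a generic point, the class of the gerbe vanishes on a pro-$p$ Sylow subgroup of the Galois group. So, after shrinking, $\cY$ has a finite \'etale cover by a scheme of degree prime to $p$. Lemma \ref{easy.transfer} shows that $\cY$ is bounded.

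\vskip .1cm
{\it Step 3: the case $A\ne1$.} The group $A$ embeds in the form $G_\cY$ of $G$ over $\cY$, and acts on $X_\cY=\Tor(G_\cY)$. The fixed locus $X_\cY^A$ is smooth over $\cY$. Since $A$ is connected and Weyl groups are \'etale, $A$ normalizes a maximal torus only if it is contained in it. So the fibers of $X_\cY^A$ are the varieties of maximal tori of the groups $C_G(A)^0$. These groups are reductive \cite[A.8.12]{CGP}, and they have smaller dimension than $G$ because $G$ is adjoint. By the induction hypothesis on $G$, the map $M(X_\cY^A)\ra\one$ is a $p$-local equivalence. Hence $K_{(p)}\simeq C_{(p)}$ on $\cY$, where $C$ is the cofiber of $M(X_\cY^A)\ra M(X_\cY)$.

Let $\nu$ be the normal bundle of $X_\cY^A$. Purity and the octahedral axiom give a cofiber sequence
\[C\ra\Sigma M(\nu-0)\ra\Sigma M(X_\cY-X_\cY^A).\]
Embed $X$ equivariantly as a closed subscheme of a representation $V_0$ of $\bG$. On $\cY$ write $V_0=V_0^A\oplus V$. Then $V^A=0$, and both $\nu-0$ and $X_\cY-X_\cY^A$ map to $V-0$. So the zero section $\one\ra\Th(V)$ becomes null after smashing with either of these two objects. It follows that $C\ra\Sigma^{V\oplus V}C$ is null.

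Let $q:(V\oplus V)-0\ra\cY$ be the projection. In the cofiber sequence $\Sigma^{-V\oplus V}E\ra E\ra q_*q^*E$, where the twist is by the negative of $V\oplus V$, the first map is therefore null. So $E$ is a retract of $q_*q^*E$. No stabilizer of $(V\oplus V)-0$ contains the corresponding fiber of $A$, so this stack is bounded by induction.
\end{proof}

\begin{lemma}\label{finite.field}
Let $k'$ be a finite field of characteristic $p$, with a map $\mathrm{Spec}\,k'\ra\cS$. Then $H^0(k',E\{w\})=0$ for $w\ge1$.
\end{lemma}

\begin{proof}
By \eqref{msp}, and since $K$ is a retract of $M$ over $k'$, it suffices to show that $H^0(k',M(Z)\{1\})_{(p)}=0$ for every smooth $k'$-scheme $Z$. We use the theorem of Garkusha and Panin in the form given in \cite{EHKSY}. Over a perfect field, it identifies the infinite loop space of $M(Z')$ with $L_{\rm Zar}(L_{\A^1}\mathrm{Corr}^{\rm fr}(-,Z'))^{\rm gp}$, naturally in the smooth scheme $Z'$. Thus $H^0(k',M(Z\times\Gm))$ is generated by maps
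\[(g,u):\mathrm{Spec}\,R\ra Z\times\Gm,\]
where $R$ is a finite local syntomic $k'$-algebra with a trivialization of its cotangent complex in $K$-theory.

Write $u=u_0(1+x)$, with $x$ nilpotent and $u_0$ a root of unity of order $m$ prime to $p$. The homotopy $u_0(1+tx)$ shows that the class comes from $M(Z\times\mu_m)$. The map $M(\mu_m)\ra\one\{1\}$ is an element of a sum of groups $K_1^{MW}(k'')=k''^\times$ with $k''$ finite. So it is $p$-locally zero.
\end{proof}

\begin{proposition}\label{vanishing}
We have $H^1(\cB\bG,E)=0$ and $H^0(\cB\bN,E)=0$.
\end{proposition}

\begin{proof}
Let $L$ be $\bG$ or $\bN$. Put $Y=L\backslash\Gamma$ and $\cY_j=[Y/\Sp_{2j}]$, so that $\cY_n=\cB L$ and $\cY_0=Y$. The stack $\cY_{j-1}$ is an affine bundle over the complement of the zero section in $V_j$ over $\cY_j$. On it, $V_j=V_{j-1}\oplus\mathcal O^2$. So there are Gysin sequences
\[H^{i-1+2m}(\cY_{j-1},\Sigma^{mV_{j-1}}E\{w+2m\})\ra H^i(\cY_j,\Sigma^{(m-1)V_j}E\{w\})\ra H^i(\cY_j,\Sigma^{mV_j}E\{w\}).\]
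By Proposition \ref{bounded}, the last group vanishes for $m\gg0$. Iterating, we find that $H^i(\cB L,E)$ has a finite filtration whose graded pieces are subquotients of the groups
\[H^{i-n+2s}(Y,E\{2s\}),\qquad s=m_1+\dots+m_n,\quad 1\le m_n<\dots<m_1.\]
Here $2s\ge n^2+n$, so the degree is at least $i+n^2$.

A non-empty $B$-stable closed subset of $Y$ corresponds to an $L$-stable closed subset of $\Gamma/B$, and so has codimension at most $\dim\Gamma/B=n^2$. By Lemma \ref{moving}, the groups above vanish in degrees $>n^2$. This proves the first assertion. For the second, it remains to prove that $H^{n^2}(Y,E\{n^2+n\})=0$ when $L=\bN$.

By Lemma \ref{moving}, this group is generated by classes supported on irreducible $B$-stable closed subsets $O$ of codimension $n^2$. Such an $O$ comes from a finite $\bN$-orbit in $\Gamma/B$. The stabilizer in $\bN$ of a geometric point of this orbit contains $T$ and lies in a Borel subgroup of $\Gamma$. Its commutator with $T$ lies both in $T$ and in a unipotent group. So this stabilizer centralizes $T$, and hence equals $T$.

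Thus $O$ is a homogeneous space under $B$ over a finite field $k'$, and its stabilizers are tori of rank $r$. By Lang's theorem $O$ has a $k'$-point. The stabilizer $T'\subset B$ of this point is a split torus, and is a direct factor of a maximal torus of $B$. So $B\ra O$ has a section and
\[O\cong\A^{n^2}_{k'}\times\Gm^{n-r}.\]
The section shows that $O\ra[O/B]=\cB T'$ factors through $\mathrm{Spec}\,k'$. Hence $E|_O$ and the normal bundle of $O$ are pulled back from $k'$. By purity, the cohomology with supports in $O$ is $H^0(O,E\{n\})$. This is a sum of groups $H^0(k',E\{w\})$ with $r\le w\le n$. These vanish by Lemma \ref{finite.field}, because $r\ge1$.
\end{proof}

\subsection{\bf Proof of Theorem \ref{charp}}
Since $H^1(\cB\bG,E)=0$, the unit $\one\ra\MSp_{(p)}$ lifts to a map $s:\one\ra M\wedge\MSp_{(p)}$. The difference between the unit map $M\ra M\wedge\MSp_{(p)}$ and $s\varepsilon$ lifts to an element of $[M,E]=H^0(\cB\bN,E)=0$. Hence $K\ra M\wedge\MSp_{(p)}$ is null.

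At a field-valued point, $K\ra M$ is split injective, so $K_{(p)}\ra K_{(p)}\wedge\MSp$ is null. Then $K_{(p)}$ is a retract of its smash product with the fiber in \eqref{msp}. As $K_{(p)}$ is connective, it lies in $\SH_{\ge m}$ for every $m$, and so it is zero. This completes the induction and proves the first assertion.

Dualizability may be checked on the noetherian schemes in the \v Cech nerve. There $M$ is compact, so it may be checked after localizing at each prime $\ell$. For $\ell=p$ we have $M_{(p)}\simeq\one_{(p)}$. For $\ell\ne p$, let $P$ be a Sylow $\ell$-subgroup of $\bW$. Then $M_{(\ell)}$ is a retract of $M(X_P)_{(\ell)}$ by Lemma \ref{easy.transfer}, and the latter is dualizable by Proposition \ref{compactification}. \qed

\begin{remark}\label{not.dual}
For $G=\mathrm{PGL}_2$, the spectrum $\Sigma^\infty_{\mathbf T}X_+$ is not dualizable over $\Z_{(2)}$. Let $j$ and $i$ be the inclusions of the generic and closed points. Over $\Q$, the variety $X$ is the complement of a split conic $C\subset\mathbb P^2$. The map $K_0(C)\ra K_0(\mathbb P^2)$ is injective with cokernel $\Z\oplus\Z/2$, so $j^*K\wedge\KGL\simeq\Sigma^{-1}\KGL/2$. If $K$ were dualizable, we would have $i^*j_*j^*(K\wedge\KGL)\simeq i^*K\wedge i^*j_*\KGL$, which is $2$-locally zero by Theorem \ref{charp}. But $i^*j_*\KGL\simeq\KGL\oplus\Sigma\KGL$ by d\'evissage, and this is non-zero modulo $2$.
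\end{remark}

\section{\bf Euler classes and their compatibility with specialization}

\subsection{The Euler class}
Let $f:Y\ra\cY$ be smooth, and let $D=D_1+\dots+D_m$ be a relative simple normal crossings divisor with each $D_i$ smooth. Let $j:U\ra Y$ be its complement, and let $a=(a_1,\dots,a_m)$ be units on $\cY$.

The sections of $\Omega_f(\log D)$ with residue $a_i$ along $D_i$ form a torsor under $\Omega_f$. Its total space is an affine bundle $J\ra Y$, and it carries a tautological logarithmic form $\omega$. Over $U$, the bundle $J$ is the cotangent bundle. The form $\omega$ has no zeros over $D$, since its residues are units. So the zero section $U_0\subset J|_U$ is \emph{closed} in $J$. In $\SH(Y)$ we obtain a map
\begin{equation}\label{euler}
\one\simeq M(J)\longrightarrow M(J)/M(J-U_0)\simeq j_\#\Th(\Omega_U)\simeq j_\#\Th(T_U)=:\cE_Y .
\end{equation}
Here $\Th(V^\vee)\simeq\Th(V)$ because $\{\langle\xi,v\rangle=1\}\subset V^\vee\oplus V$ is an affine bundle over both $V^\vee-0$ and $V-0$.

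If $f$ is projective, then $f_*\cE_Y\simeq M(U)$. So \eqref{euler} defines a class
\[e(Y,D;a)\in H^0(\cY,M(U)),\]
compatible with base change. We write $e(Y,D)$ when all $a_i=1$. Over $\mathbb C$, the image of this class in motivic cohomology is the top Chern class of $\Omega(\log D)$, up to sign. By the logarithmic Gauss--Bonnet formula,
\begin{equation}\label{rank}
\text{the composite }\one\ra M(U)\ra\one\text{ has rank }\pm\chi(U(\mathbb C)).
\end{equation}

Now let $v$ be a relative vector field tangent to $D$, and let $i:Z\ra Y$ be a closed subset containing its zeros. Put $\phi=\langle\omega,v\rangle:J\ra\A^1$. Over $Y-Z$, the locus $J_1=\{\phi=1\}$ is an affine bundle, and it does not meet $U_0$. So \eqref{euler} factors through a \emph{localized class}
\[e_v:\ i_*\one_Z\simeq M(J)/M(J_1)\longrightarrow\cE_Y.\]

\begin{lemma}\label{symbol}
Suppose that $Z$ is the reduced zero locus of $v$. Then $\phi|_{J_Z}$ descends to a function $\psi$ on $Z$. If $\psi$ is invertible, then $e_v$ factors through $i_*[\psi]:i_*\one_Z\ra i_*\one_Z\{1\}$.
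\end{lemma}

\begin{proof}
The function $\phi$ is constant on the fibers of $J$ over $Z$, since $v$ vanishes there. Assume that $\psi$ is invertible, and put $J^\circ=\{\phi\ne0\}$. It contains $J_Z$ and does not meet $U_0$. So $e_v$ factors through the map $\theta$ in the cofiber sequence
\[Q:=M(J^\circ)/M(J_1)\longrightarrow M(J)/M(J_1)\overset\theta\longrightarrow M(J)/M(J^\circ).\]
The first map is an equivalence over $Z$, and its target vanishes away from $Z$. So it is the map $Q\ra i_*i^*Q$, and $\theta$ is the boundary map of the localization sequence of $Q$. The function $\phi$ gives a map $Q\ra\one\{1\}$. This is an equivalence away from $Z$, and it is $[\psi]$ over $Z$. The claim follows from the naturality of the boundary map.
\end{proof}

\subsection{Specialization}
In the rest of this section we work over $\Z_{(p)}$, and $H$ is an extension of a finite $p$-group $P$ by a split torus $T$. Put $\Psi=i^*j_*$, where $j$ and $i$ now denote the inclusions of the generic and the special fiber.

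Let $\Pi$ be a smooth $H$-scheme over $\Z_{(p)}$, and let $E\in\SH(\cB H_\Q)$. A class $\alpha\in H^0(\Pi_\Q,E)$ is a map $M(\Pi)\ra j_*E$. Restricting it to the special fiber gives
\[\spc(\alpha)\in H^0(\Pi_{\F_p},\Psi E_{(p)}).\]
This is natural in $E$ and in $\Pi$. For an $H$-fixed point $z\in\Pi(\F_q)$, let $\spc_z(\alpha)\in H^0(\cB H_{\F_q},\Psi E_{(p)})$ be its value at $z$. It depends only on the restriction of $\alpha$ to an $H$-stable neighborhood of $z$.

Let $(Y,D)$ be a smooth projective $H$-variety over $\Q$ with a simple normal crossings divisor, each $D_i$ being smooth and $H$-stable. Put $U=Y-D$.

\begin{proposition}\label{step}
Let $T_0\subset\mu\subset T$ be diagonalizable subgroups, normal in $H$, such that $T_0$ acts trivially on $Y$ and $\mu/T_0\cong\mu_p$. Let $F$ be the union of the components of $Y^\mu$ that are not contained in $D$. Then there is a unit $u\in H^0([U^\mu/H],\one)$ such that $\spc(e(Y,D))$ is the image of $\spc(u\cdot e(F,D\cap F))$ under $M(U^\mu)\ra M(U)$.
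\end{proposition}

\begin{proof}
To simplify notation, write $T$ for $T/T_0$ and $\mu$ for $\mu/T_0$. A component of $Y^\mu$ lies in $D$ exactly when $\mu$ acts non-trivially on the normal line of some $D_i$ at one of its points. In particular, $F$ is transversal to $D$.

\vskip .1cm
{\it Step 1: parameters.} Let $x_0\in\mathfrak t(\F_p)$ be the standard generator of $\mathrm{Lie}(\mu_p)\subset\mathfrak t=\mathrm{Lie}(T)$. It is fixed by the $p$-group $P$. For a character $\chi$ of $T$, we have $\chi(x_0)=\chi|_\mu\in\Z/p$.

Choose $q=p^f$ with $f\ge m$ prime to $p$, and choose $a_0\in(\F_q^\times)^m$ with coordinates linearly independent over $\F_p$. Put
\[\Pi=\mathfrak t\times\Gm^m,\qquad z=(x_0,a_0).\]
By Lemma \ref{easy.transfer}, it suffices to prove the formula over $\F_q$. The points $1$ and $a_0$ induce the same $p$-local map $\one\ra M(\Gm^m)$ over $\F_q$, because $K_1^{MW}(\F_q)_{(p)}=0$. So we may replace $\spc(e(Y,D))$ by $\spc_z(e(Y,D;a))$, where $a$ is the coordinate on $\Gm^m$. The same applies to $F$. We are free to shrink $\Pi$ by inverting finitely many functions that are non-zero at $z$, together with their $P$-translates.

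For a geometric point $y$ of $Y$, let $T_y$ be the identity component of its stabilizer in $T$. Only finitely many tori $T_y$ occur, and each has only finitely many weights on the tangent spaces of $Y$ at its fixed points. We lift these weights to characters of $T$.

Let $v$ be the vector field on $Y\times\Pi_\Q$ induced by the coordinate $x\in\mathfrak t$. It vanishes at $(y,x,a)$ exactly when $x\in\mathrm{Lie}(T_y)$. For each $T_y$ not containing $\mu$, choose a character $\chi$ that is trivial on $T_y$ and non-trivial on $\mu$, and invert $\chi(x)$. Then $\mu\subset T_y$ at every zero of $v$. So the zero locus is a disjoint union $Z_1\sqcup Z_2$, where $Z_1$ lies over $F$ and $Z_2$ lies over the other components of $Y^\mu$. The localized class $e_v$ writes $e(Y,D;a)$ as a sum of two contributions.

\vskip .1cm
{\it Step 2: the contribution of $Z_2$ specializes to zero.} At a point $(y,x,a)$ of $Z_2$, the function $\psi$ of Lemma \ref{symbol} has the value
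\[\sum_{y\in D_i}a_i\,\chi_i(x),\]
where $\chi_i$ is the weight of $T_y$ on the normal line of $D_i$. Some $\chi_i$ is non-trivial on $\mu$. By the choice of $a_0$, this expression is therefore non-zero at $z$. Invert the finitely many functions of this form and their $P$-translates, and let $\Lambda\subset\Pi\times\Gm$ be the union of their graphs. It is $H$-stable and finite over $\Pi$. The function $\psi$ maps $Z_2$ into $\Lambda_\Q$.

Apply Lemma \ref{symbol} on the complement of $Z_1$. Write $\sigma:\Lambda\ra\Pi$ for the projection and $t$ for the coordinate on $\Gm$. The lemma shows that the contribution of $Z_2$ is the image of $[t]\in H^0(\Lambda_\Q,\one\{1\})$ under a map $\sigma_*\one\{1\}\ra M(U)$ over $\Pi_\Q$.

The class $[t]$ is defined on all of $\Lambda$. By proper base change, its specialization at $z$ is the image of its restriction to the reduced fiber $\Lambda_z$. This fiber is a finite set of $H$-fixed $\F_q$-points. On each of them $[t]$ comes from $K_1^{MW}(\F_q)$, so it is $p$-locally zero.

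\vskip .1cm
{\it Step 3: the contribution of $Z_1$.} Let $i_F:F\ra Y$ be the inclusion. Since $F$ is transversal to $D$, the natural map $\cE_F\ra i_F^!\cE_Y$ is an equivalence. Indeed, $\cE_Y$ is a finite limit of Thom spectra on the intersections of the $D_i$, and purity applies to each of these. So cohomology of $\cE_Y$ with supports in $F$ is cohomology of $M(U^\mu)$, and forgetting supports is the map $M(U^\mu)\ra M(U)$. We must compute the localized class in $H^0(\Pi_\Q,M(U^\mu))$.

Let $\nu$ be the normal bundle of $F$. Decompose it as $\nu=\nu_1\oplus\dots\oplus\nu_{p-1}$, where $\mu$ has weight $c$ on $\nu_c$. Let $v'$ be the vertical vector field on $\nu$ that is $c$ times the Euler field on $\nu_c$. On $\nu\times\Pi_\Q\times\A^1$ consider the field
\[v_s=(1-s)v+sv'.\]
Invert the finitely many functions $(1-s)\chi(x)+sc$, where $\chi$ is a weight of some $T_y\supset\mu$ on $\nu_{c,y}$. Such a function has the constant value $c\neq0$ on $\{z\}\times\A^1$. So the resulting open subset of $\Pi\times\A^1$ contains $\{z\}\times\A^1$.

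Over this open set, all zeros of $v_s$ lie on the zero section. This is clear for $s=1$. For $s\ne1$, a zero of $v_s$ lies over a zero $y$ of $v$ in $F$. On the fiber $\nu_y$ the field $v_s$ is linear, and its eigenvalues are the functions just inverted.

Now remove the other components of $Y^\mu$ from $Y$, and deform to the normal bundle of $F$. The divisor $D$ and the action extend to the deformation space, and the zeros of $v$ there lie in $F\times\A^1$. By homotopy invariance, the localized classes of $v$ on $Y$ and on $\nu$ agree. By the family $v_s$, they have the same specialization at $z$ as the localized class of $v'$.

It remains to compute this last class. By homotopy invariance we may pass to the affine bundle over $F$ of connections on $\nu$. Then the torsor $J$ for $\nu$ becomes $J_F\times_F(\nu\oplus\nu^\vee)$. Its zero section is the product of the zero section of $J_F$ with $\nu\oplus0$, and $\phi=\sum c\langle\xi_c,n_c\rangle$ for $(n,\xi)\in\nu\oplus\nu^\vee$. So $e_{v'}$ is the smash product of the map \eqref{euler} for $F$ with
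\[\Th(\nu)\simeq M(\nu\oplus\nu^\vee)/M(\{\phi=1\})\longrightarrow\Th(\nu^\vee).\]
This last map is an equivalence, since $\{\phi=1\}$ is also an affine bundle over $\nu^\vee-0$. Hence $e_{v'}$ is $e(F,D\cap F;a)$ followed by an automorphism of $\cE_F$ that does not depend on the parameters. Such an automorphism is multiplication by a unit $u$ on $[U^\mu/H]$.
\end{proof}

\begin{corollary}\label{concentration}
The class $\spc(e(Y,D))$ lies in the image of $H^0(\cB H_{\F_p},\Psi M(U^T)_{(p)})$.
\end{corollary}

\begin{proof}
We have $Y^{T[p^b]}=Y^T$ for $b\gg0$. Since $P$ is a $p$-group, $T[p^b]$ has a filtration by subgroups normal in $H$, with successive quotients $\mu_p$. Apply Proposition \ref{step} along this filtration. Multiplication by a unit on $U^\mu$ commutes with the map $M(U^T)\ra M(U^\mu)$, so each step preserves the conclusion.
\end{proof}

\section{\bf Transfer and stable splittings over the integers}

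We return to $\cS=\cB\bG$ over $\Z$. Fix a prime $p$ and a Sylow $p$-subgroup $P\subset\bW$, with preimage $H$. Let $(Y,D)$ be the compactification of $X_P$ from Proposition \ref{compactification}. Let
\[e_p\in H^0(\cS[1/p],M)\]
be the image of $e(Y,D)$ under $M(X_P)\ra M$, and put $d_p=\varepsilon e_p$. The Euler characteristic of $\bG/T$ is $|\bW|$. So by \eqref{rank}, the rank of $d_p$ is $\pm[\bW:P]$ on the connected stack $\cS[1/p]$. Thus $d_p$ is invertible on $\one_{\loc p}$.

\begin{proposition}\label{p.local}
The map $\varepsilon:M_{\loc p}\ra\one_{\loc p}$ has a section $s_p$ over $\cS$ whose restriction to $\cS[1/p]$ is $e_pd_p^{-1}$.
\end{proposition}

\begin{proof}
Let $j:\cS[1/p]\ra\cS$ and $i:\cS_{\F_p}\ra\cS$ be the inclusions. Put $\Psi=i^*j_*$, which may be computed over $\Z_{(p)}$. We omit the subscript $\loc p$. By localization,
\[M\simeq j_*j^*M\times_{i_*\Psi j^*M}i_*i^*M.\]
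On $\cS[1/p]$ we have the section $s=e_pd_p^{-1}$. On $\cS_{\F_p}$ we have the section $\varepsilon^{-1}$, by Theorem \ref{charp}. It suffices to show that these have the same image in $H^0(\cS_{\F_p},\Psi j^*M)$. Indeed, they then glue to a map $\tilde s:\one\ra M$ such that $\varepsilon\tilde s$ is the identity on both strata, and we take $s_p=\tilde s(\varepsilon\tilde s)^{-1}$.

Over $\cS_{\F_p}$, the map $M(X_P)\ra M\ra\one$ has a section, by Lemma \ref{easy.transfer} and Theorem \ref{charp}. So the equality may be checked after pulling back to $\cB H_{\F_p}$.

Over $\cB H$, the base point of $X$ gives a section $\iota:\one\ra M$ defined over $\Z$. Its special fiber must be $\varepsilon^{-1}$. We therefore have to show that $\spc(s)=\spc(\iota)$.

The fixed locus $X_P^T=\bN/H$ maps to the base point of $X$. By Corollary \ref{concentration}, $\spc(e_p)$ lies in the image of $\Psi(\iota)$. Multiplication by $d_p^{-1}$ commutes with $\iota$, so $\spc(s)=\Psi(\iota)(y)$ for some $y\in H^0(\cB H_{\F_p},\Psi\one)$. Applying $\Psi(\varepsilon)$ gives $y=\spc(\varepsilon s)=\spc(1)$. Hence $\spc(s)=\spc(\iota)$.
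\end{proof}

\subsection{\bf Proof of Theorem \ref{main}}
It suffices to split $\varepsilon$ over $\cS$, since the sections $\tr_G$ are then obtained by pull-back. So we must show that the boundary class $o\in H^1(\cS,K)$ vanishes. Put $w=|\bW|$, which is even.

\vskip .1cm
{\it Step 1: away from the primes dividing $w$.} Over $\cS[1/w]$, the object $M$ is dualizable, by Proposition \ref{compactification} with $P=\bW$. So it has a Becker--Gottlieb transfer $\tau:\one\ra M$, and $\varepsilon\tau$ is the Euler characteristic. Ananyevskiy's theorem \cite{An} says that the Euler characteristic of $\Tor(G')$ is a unit in $\GW(F)$, for every reductive $G'$ over a field $F$ of characteristic $0$. The rank is then $\pm1$ at all points, so $\varepsilon\tau$ is also a unit at the points of positive characteristic. Hence $o$ vanishes on $\cS[1/w]$.

Thus $o$ comes from cohomology with supports in the fibers over the primes dividing $w$. On these fibers $\delta^2=0$. It follows that
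\begin{equation}\label{delta}
\delta^2o=0 .
\end{equation}
In particular, $o$ vanishes in $H^1(\cS,K^-)$.

\vskip .1cm
{\it Step 2: with $2$ inverted.} Over a field, $\SH^+_\Q$ is the category of rational motives \cite[Theorem 16.2.13]{CD}, and extension of the field is conservative on it. For a split group, the rational motive of $G/N$ is that of a point; see for example \cite{SVW}. Hence $K^+_\Q=0$, and so
\[K^+\simeq K^+[1/w]\oplus\bigoplus_{p\mid w,\ p\neq 2}K_{\loc p}.\]
The class $o$ vanishes in each $K_{\loc p}$, by Proposition \ref{p.local}. It also vanishes in $K^+[1/w]$. Indeed, $\bG/T$ maps to $X$, and it is an affine bundle over a smooth projective $\bG$-scheme of Euler characteristic $w$. The transfer of that scheme has degree invertible on $\one^+[1/w]$. Together with Step 1, this gives a section $s'$ of $M[1/2]\ra\one[1/2]$.

\vskip .1cm
{\it Step 3: gluing at $2$.} We also have the section $s_2$ of $M_{(2)}\ra\one_{(2)}$. The object $K$ is the fiber product of $K[1/2]$ and $K_{(2)}$ over $K_\Q=K_\Q^-$. So, up to sign,
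\[o=\partial y,\qquad y=s_2-s'\in H^0(\cS,K_\Q),\]
where $\partial$ is the Mayer--Vietoris boundary. Since $\delta$ acts as $2$ on $K_\Q$, equation \eqref{delta} gives $4o=\partial(\delta^2y)=\delta^2o=0$.

It remains to show that an odd integer kills $o$. Minus parts have the same cohomology over $\cS$ and over $\cS[1/2]$. By Bachmann's theorem \cite{Ba}, the category $\SH_\Q^-$ of a noetherian scheme of finite dimension is the derived category of rational sheaves on its real spectrum. So an endomorphism of $\one^-_\Q$ over $\cS$ is determined by its signature, which is a locally constant function on the real spectrum of an atlas.

The signature of $d_2$ takes finitely many values. They are odd, because the rank of $d_2$ is odd. Let $g\in\Z[t]$ be the monic polynomial with these roots, and put $c=g(0)$. Then $c$ is odd and $g(d_2)=0$ on $\one^-_\Q$. Hence $c\,d_2^{-1}=h(d_2)$ there, where $h(t)=(c-g(t))/t\in\Z[t]$.

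Consequently $cy$ is the image of $z=h(d_2)e_2-cs'\in H^0(\cS,M^-)$. Since $\varepsilon z$ vanishes rationally, $cy$ is also the image of $z-s'\varepsilon z\in H^0(\cS,K^-)$. Thus $co=\partial(cy)=0$. As $4o=0$ and $c$ is odd, $o=0$. \qed

\subsection{\bf Proof of Corollary \ref{splitting}}
Here $G$ is again the group of the corollary. We claim that $M(\cB N)\ra\one$ has a section in $\SH(\cB G)$, and that it is a $p$-local equivalence in characteristic $p$. If $G^0$ is reductive, conjugation makes $G^0$ a reductive group over $\cB G$ whose scheme of maximal tori is $\cB N$. The claim then follows from the universal cases of Theorems \ref{main} and \ref{charp}.

If $k$ is perfect, let $R$ be the unipotent radical of $G^0$, which is split. Consider the smooth equivariant map $G/N\ra\Tor(G^0/R)$. Its fiber over a field-valued point of the quotient stack is a homogeneous space under a twist of $R$ by a $G$-torsor. This twist is split, because it becomes split over a separable extension \cite[B.3.4]{CGP}. So the fiber is an affine space \cite{Ro}. The map is therefore an equivalence in $\SH(\cB G)$, and the claim follows from the reductive case.

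Applying $f_\#$ for $f:\cB G\ra S$ gives (i) and (iii). Pulling back along $B\ra\cB G$ gives (ii). The projection formula holds because the section is a morphism in $\SH(B)$. \qed

\section{\bf Appendix: a compactification away from the wild primes}

We prove Proposition \ref{compactification}, working over $\Z[1/|P|]$. We use the following theorem of Bergh and Rydh \cite[Theorem B and the remark on projectivity following it]{BR}.

\begin{quote}
Let $\mathcal X$ be a smooth stack of finite presentation over a quasi-compact base, with finite inertia and linearly reductive stabilizers, and with an ordered relative simple normal crossings divisor. Then there is a birational sequence of smooth blow-ups and root stacks along the divisor, after which the coarse space is smooth and the divisor on it has relative simple normal crossings. The new coarse space is projective over the old one. The sequence is functorial for base change and for smooth stabilizer-preserving morphisms.
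\end{quote}

{\it Step 1: compactifying $\bG$.} The wonderful compactification of $G$ exists over $\Z$. It is smooth and projective, with relative normal crossings boundary (see \cite{Li}), and the pinned automorphisms act on it. A disjoint union of copies of it is a $\bG\times\bG$-equivariant compactification of $\bG$. Blow up the boundary strata in order of increasing dimension. The boundary is then a sum of smooth $\bG\times\bG$-stable divisors with simple normal crossings. It is also the support of an invariant effective ample divisor.

Let $Y_0$ be the semistable locus for the right action of $T$ and this ample divisor. It has a good quotient $\pi:Y_0\ra Q_0$ with $Q_0$ projective. The group $\bG\subset Y_0$ is the preimage of an open subset of $Q_0$.

\vskip .1cm
{\it Step 2: making the stabilizers finite.} We follow Kirwan \cite{Ki}. Suppose that the largest dimension $c$ of a stabilizer in $T$ on $Y_0$ is positive. The fixed loci of the $c$-dimensional subtori are pairwise disjoint, and only finitely many are non-empty. Their union $Z$ is smooth and $\bG\times H$-stable, and it lies in the boundary. It has normal crossings with the boundary, since the fixed locus of a torus on each smooth stratum is smooth.

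Let $\mathcal I$ be the ideal of $Z$, and put
\[Q_1=\mathrm{Proj}_{Q_0}\bigoplus_{m\ge0}(\pi_*\mathcal I^m)^T .\]
Let $Y_1\subset\mathrm{Bl}_ZY_0$ be the open subset where some local section of $(\pi_*\mathcal I^m)^T$ with $m>0$ is non-zero as a section of $\mathcal O(m)$. Then $Y_1\ra Q_1$ is a good quotient, $Q_1$ is projective, and nothing has changed over $\bG/T$.

A point of the blow-up that is fixed by a $c$-dimensional torus $T'$ lies on the exceptional divisor over $Y_0^{T'}$. There $T'$ acts non-trivially on the fiber of $\mathcal O(1)$, so all invariant sections vanish and the point is not in $Y_1$. Thus $c$ has dropped. After finitely many steps we reach $Y_b\ra Q_b$ with finite stabilizers.

\vskip .1cm
{\it Step 3: destackification.} The torus $T$ acts on $Y_b$ with finite stabilizers and a good quotient, hence properly. So $\mathcal X=[Y_b/H]$ is a smooth stack with finite inertia and projective coarse space $Q_b/P$. Its stabilizers are linearly reductive, because $|P|$ is invertible. It contains $X_P$ as the complement of an ordered simple normal crossings divisor with $\bG$-stable components.

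Apply the theorem of Bergh and Rydh to $\mathcal X$. By functoriality, all centers are $\bG$-stable and the action of $\bG$ lifts. The centers are nowhere dense, so they do not meet the homogeneous space $X_P$. The resulting coarse space and its divisor are the required pair $(Y,D)$.

Finally, purity expresses $M(Y-D)$ as a finite limit of Thom spectra over the smooth projective schemes $\bigcap_{i\in I}D_i$. These are dualizable by Atiyah duality, and hence so is $M(X_P)$. \qed

\begin{thebibliography}{EHKSY}

\bibitem[An]{An} A. Ananyevskiy, \emph{On the $\A^1$-Euler characteristic of the variety of maximal tori in a reductive group}, arXiv:2011.14613.

\bibitem[Ba]{Ba} T. Bachmann, \emph{Motivic and real \'etale stable homotopy theory}, Compos. Math. \textbf{154} (2018).

\bibitem[BH]{BH} T. Bachmann and M. Hoyois, \emph{Norms in motivic homotopy theory}, Ast\'erisque \textbf{425} (2021).

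\bibitem[BR]{BR} D. Bergh and D. Rydh, \emph{Functorial destackification and weak factorization of orbifolds}, arXiv:1905.00872.

\bibitem[BM]{BM} G. Brumfiel and I. Madsen, \emph{Evaluation of the transfer and the universal surgery classes}, Invent. Math. \textbf{32} (1976).

\bibitem[CJ]{CJ} G. Carlsson and R. Joshua, \emph{The motivic and \'etale Becker--Gottlieb transfer and splittings}, arXiv:2404.13174.

\bibitem[CD]{CD} D.-C. Cisinski and F. D\'eglise, \emph{Triangulated categories of mixed motives}, Springer, 2019.

\bibitem[CGP]{CGP} B. Conrad, O. Gabber and G. Prasad, \emph{Pseudo-reductive groups}, 2nd ed., Cambridge University Press, 2015.

\bibitem[DF]{DF} F. D\'eglise and J. Fasel, \emph{The Borel character}, arXiv:1903.11679.

\bibitem[EHKSY]{EHKSY} E. Elmanto, M. Hoyois, A. A. Khan, V. Sosnilo and M. Yakerson, \emph{Motivic infinite loop spaces}, arXiv:1711.05248.

\bibitem[FMSS]{FMSS} W. Fulton, R. MacPherson, F. Sottile and B. Sturmfels, \emph{Intersection theory on spherical varieties}, J. Algebraic Geom. \textbf{4} (1995).

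\bibitem[JP]{JP} R. Joshua and P. Pelaez, \emph{Additivity and double coset formulae for the motivic and \'etale Becker--Gottlieb transfer}, arXiv:2007.02249.

\bibitem[KR]{KR} A. A. Khan and C. Ravi, \emph{Equivariant generalized cohomology via stacks}, arXiv:2209.07801.

\bibitem[KL]{KL} Y.-H. Kiem and J. Li, \emph{Localizing virtual cycles by cosections}, J. Amer. Math. Soc. \textbf{26} (2013).

\bibitem[Ki]{Ki} F. Kirwan, \emph{Partial desingularisations of quotients of nonsingular varieties and their Betti numbers}, Ann. of Math. \textbf{122} (1985).

\bibitem[Le]{Le} M. Levine, \emph{Motivic Euler characteristics and Witt-valued characteristic classes}, arXiv:1806.10108.

\bibitem[Li]{Li} S. Li, \emph{An equivariant compactification for adjoint reductive group schemes}, arXiv:2308.01715.

\bibitem[Mo1]{Mo1} F. Morel, \emph{The stable $\A^1$-connectivity theorems}, $K$-Theory \textbf{35} (2005).

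\bibitem[Mo2]{Mo2} F. Morel, \emph{$\A^1$-algebraic topology over a field}, Lecture Notes in Math. 2052, Springer, 2012.

\bibitem[PW]{PW} I. Panin and C. Walter, \emph{On the algebraic cobordism spectra MSL and MSp}, arXiv:1011.0651.

\bibitem[Ro]{Ro} M. Rosenlicht, \emph{Questions of rationality for solvable algebraic groups over nonperfect fields}, Ann. Mat. Pura Appl. \textbf{61} (1963).

\bibitem[SVW]{SVW} W. Soergel, R. Virk and M. Wendt, \emph{Equivariant motives and geometric representation theory}, arXiv:1809.05480.

\bibitem[Ve]{Ve} G. Vezzosi, \emph{On the Chow ring of the classifying stack of $\mathrm{PGL}_{3,\mathbb C}$}, J. Reine Angew. Math. \textbf{523} (2000).

\end{thebibliography}
\end{document}
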